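# Binding and unbinding of dipolar quantum droplets by an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dipolar condensate with quantum fluctuations is studied in an infinite tube, with an optical lattice along the polarization axis. For the full three-dimensional energy, we prove that self-binding is decided exactly by a problem on half a lattice period. There are three regimes, in which self-bound ground states exist for every atom number, for large but not small atom numbers, or for none. Every nonzero lattice lowers the critical scattering length, which we obtain exactly for shallow lattices. A sufficiently deep lattice unbinds droplets of all sizes. All three regimes occur among the $^{164}$Dy parameters for which the lattice was reported only to modulate the droplet.

## I. Introduction

Quantum droplets are dilute liquids in which quantum fluctuations arrest a mean-field collapse [1]. They have been observed in dysprosium and erbium gases [2,3], and are described by an extended Gross–Pitaevskii energy [4–6]. In free space, minimizers of this energy are known to exist above a critical atom number [7,8]. In a tube along the dipoles, variational and numerical studies indicate binding for all atom numbers when the scattering length $a_s$ is below the dipolar length $a_{dd}$ [9,10].

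Gao, You and Zheng [11] added an axial optical lattice to the tube. From simulations in a finite box, they concluded that a shallow lattice only modulates the droplet, and that its effect fades as the atom number grows. Siddik and Sekh [12] then studied a one-dimensional reduction with a trial function, and found that the lattice makes the variational minimum shallower. A lattice along the dipoles is also known to stabilize a trapped condensate against collapse [13]. Droplets in a lattice perpendicular to the dipoles were studied in Ref. [14]. None of these works determines when a self-bound ground state exists in the model of Ref. [11].

Here we treat that question by proof, without dimensional reduction or a tight-binding approximation. The lattice divides the cloud into layers in which the dipoles repel, and we show that this can remove the binding altogether.

Section II defines the model. Section III reduces it to one cell and establishes the three regimes. Section IV locates their boundaries and applies the results to $^{164}$Dy. Section V contains concluding remarks.

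## II. Model

We use the model of Ref. [11], in units of the radial trap energy $\hbar\omega$ and length $l=\sqrt{\hbar/M\omega}$. The density $n=|\psi|^2$ has integral $N$, and $\boldsymbol\rho$ is the transverse position. The lattice is $V(z)=V_0\sin^2kz$, with $V_0\ge0$ and half period $L=\pi/2k$. Brackets $\langle\cdot\rangle$ denote the average over $0<z<L$.

Let $w>0$ be the even periodic ground state of $-\frac12\partial_z^2+V$, with eigenvalue $\lambda$ and $\langle w^2\rangle=1$. Set
$$H_0=-\tfrac12\nabla^2+\tfrac12\rho^2+V-1-\lambda,\qquad \psi_0=\varphi w,\qquad \varphi=\pi^{-1/2}e^{-\rho^2/2}.$$
Then $H_0\ge0$ and $H_0\psi_0=0$. We write $T$ for the quadratic form of $H_0$. Measured from the band edge, the energy is
$$\mathcal E[\psi]=T[\psi]+\beta D(n)+\int\left(-\alpha n^2+\gamma n^{5/2}\right),\tag{1}$$
where $a_s>0$ and
$$\alpha=2\pi(a_{dd}-a_s),\qquad\beta=6\pi a_{dd},\qquad \gamma=\tfrac{256}{15}\sqrt\pi\,a_s^{5/2}Q_5 .$$
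As usual, we keep the real part of the fluctuation factor:
$$a_s^{5/2}Q_5=\int_0^1[a_s+a_{dd}(3x^2-1)]_+^{5/2}dx .$$
Thus $\gamma$ increases with $a_s$ and is bounded away from zero.

The nonlocal term is $D(n)=\int nPn$, where $P$ has Fourier multiplier $S(q_\perp,q_z)=q_z^2/(q_\perp^2+q_z^2)$. In real space, $P$ is $\frac13$ plus convolution with $(1-3\cos^2\theta)/4\pi r^3$. Completing the square gives the variational principle of magnetostatics [15],
$$D(n)=\sup_{\Phi\in H^1}\int\left(2n\,\partial_z\Phi-|\nabla\Phi|^2\right).\tag{2}$$

Let $E(N)$ be the infimum of $\mathcal E$ at atom number $N$, with $E(0)=0$. A *ground state* is a minimizer. Since there is no axial trap, a ground state is self-bound along $z$.

Put $e_0=4\alpha_+^3/27\gamma^2$, the binding energy per atom of the uniform liquid. Minimizing over $n$ gives
$$-\alpha n^2+\gamma n^{5/2}\ge-e_0n,\qquad T+\frac\gamma2\int n^{5/2}\le\mathcal E+4e_0N.\tag{3}$$
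By (3) and rescaling of amplitudes, $E$ is finite and continuous. Placing two clouds many periods apart gives $E(N+N')\le E(N)+E(N')$. Since $\mathcal E[|\psi|]\le\mathcal E[\psi]$, we may take states to be nonnegative.

A *cell* is a slab $jL<z<(j+1)L$. Each cell is a translate or mirror image of $\Omega=\mathbb R^2\times(0,L)$. Write $\int_c=L^{-1}\int_\Omega$. For $u$ on $\Omega$, with no boundary condition, put $n=u^2$ and define
$$\mathcal F[u]=T_c[u]+\beta D_c(n)+\int_c\left(-\alpha n^2+\gamma n^{5/2}\right),\qquad \nu=\int_cn .$$
Here $T_c$ and $D_c$ are the gradient form of $T$ and the expression (2), with $\int_c$ in place of $\int$. In $D_c$, the potential $\Phi$ must vanish on both faces of the cell.

Extend $n$ evenly and periodically, so that $n=\sum_mn_m(\boldsymbol\rho)e^{2imkz}$. A sine expansion of $\Phi$ gives
$$D_c(n)=\sum_m\int\frac{d^2q_\perp}{(2\pi)^2}S(q_\perp,2mk)|\hat n_m|^2 .\tag{4}$$
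Hence $Q_c(n)=\beta D_c(n)-\alpha\int_cn^2$ is a bounded quadratic form on $L^2$.

Two numbers will decide the problem:
$$e_*=\inf_{u\ne0}\frac{\mathcal F[u]}{\nu},\qquad G=Q_c(\psi_0^2).$$
The state $\sqrt\nu\,\psi_0$ with small $\nu$ shows that $e_*\le0$, and that $G<0$ implies $e_*<0$.

The number $G$ is a dipolar version of the lattice-renormalized coupling of Ref. [16]. Write $w^2=\sum_mc_me^{2imkz}$ and $I=\langle w^4\rangle=\sum_mc_m^2$. Then (4) gives
$$G=\frac1{2\pi}\sum_mc_m^2\left[\beta f(2m^2k^2)-\alpha\right]=I\,(a_s-a_1),\tag{5}$$
where $f(0)=0$ and
$$a_1=a_{dd}\Big[1-\frac3I\sum_mc_m^2f(2m^2k^2)\Big],\qquad f(x)=\int_0^\infty\frac{xe^{-t}}{x+t}\,dt .\tag{6}$$
The function $f$ is increasing and at most 1. Jensen's inequality gives $f(x)\ge x/(1+x)$.

Below, $C$ denotes positive constants that do not depend on $N$.

## III. Self-bound droplets

**Theorem 1.** For all $a_s,a_{dd},k>0$ and $V_0\ge0$,
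$$e_*N\le E(N)\le e_*N+C.\tag{7}$$
Exactly one of the following holds.

- **Regime I** ($G<0$). For every $N>0$, $E(N)<0$ and a ground state exists.
- **Regime II** ($G\ge0$, $e_*<0$). There is no ground state for small $N$. There is one for every sufficiently large $N$.
- **Regime III** ($e_*=0$). There is no ground state for any $N>0$.

In regimes I and II there is a fixed interval $[\nu_-,\nu_+]\subset(0,\infty)$ with the following property. All but a bounded number of the atoms of any ground state lie in cells whose line density is in this interval. The occupied length is therefore proportional to $N$ at large $N$.

Without the lattice, (6) gives $a_1=a_{dd}$, and the theorem confirms the variational criterion of Ref. [10].

### A. Reduction to one cell

For $a_s\ge a_{dd}$, every nonzero cell state has $\mathcal F>0$. For smaller $a_s$ we use the following estimate.

**Lemma 1.** Fix $k$, $a_{dd}$ and $V_{\max}$. There is a $C$ such that, for $V_0\le V_{\max}$ and $0<a_s<a_{dd}$, every nonzero $u\ge0$ with $\mathcal F[u]\le0$ satisfies
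$$\nu\le C\alpha^2,\qquad \mathcal F[u]\ge G\nu^2+C^{-1}\nu^{5/2}-C\nu^3.\tag{8}$$

*Proof.* The cell version of (3) gives $T_c+\frac\gamma2\int_cn^{5/2}\le4e_0\nu$. Hence $\int_c(|\nabla u|^2+\rho^2n)\le C\nu$. Half of the atoms therefore lie within a fixed radius, and Hölder's inequality gives $\int_cn^{5/2}\ge\nu^{5/2}/C$. It follows that $\nu^{3/2}\le Ce_0$, which is the first bound.

The form $T_c$ has a spectral gap above $\psi_0$, uniformly for $V_0\le V_{\max}$. Since $u\ge0$, this gives $\|u-\sqrt\nu\,\psi_0\|_{H^1}^2\le CT_c$. By the embedding $H^1\subset L^4$,
$$|Q_c(n)-G\nu^2|\le C\,T_c^{1/2}\nu^{3/2}\le T_c+C\nu^3 .$$
The second bound follows. ∎

The lemma has two consequences.

- If $G\ge0$, there is a $\nu_0>0$ such that
$$\mathcal F[u]>0\quad\text{whenever }0<\nu<\nu_0.\tag{9}$$
- If $e_*<0$, a minimizing sequence for $e_*$ has $\nu$ bounded above and away from zero. The form domain on $\Omega$ embeds compactly in $L^p$ for $2\le p<6$, so $e_*$ is attained.

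**Lemma 2.** Equation (7) holds and $E(N)\le0$. If $G<0$, then $E(N)<0$ for all $N>0$.

*Proof.* Restrict the supremum (2) to potentials that vanish on every plane $z=jL$. This decouples the cells, as reflection positivity does in Ref. [17]. If $u_j$ is the restriction of $\psi$ to cell $j$, then
$$\mathcal E[\psi]\ge L\sum_j\mathcal F[u_j]\ge e_*N.\tag{10}$$

For the upper bounds, let $\eta$ be the convolution of $e^{-|z|}$ with $[\sin(kz/5)/z]^4$, normalized to integral 1. Then
$$0<\eta\le C(1+|z|)^{-4},\qquad|\eta'|\le\eta,\qquad\operatorname{supp}\hat\eta\subset(-k,k).$$
For $R\ge1$ we use the envelopes $h=\mathbf 1_{[0,R]}*\eta$ and $h=R^{-1}\eta(z/R)$. Extend a cell state $u$ evenly and periodically, and put $\psi=\sqrt h\,u$.

The spectra of $h$, $h'$ and $h^2$ lie in $(-2k,2k)$. When one of them is integrated against a $2L$-periodic function, that function can be replaced by its mean. In particular, $N=\nu\int h$, and the kinetic cross term $\frac12\int h'u\,\partial_zu$ vanishes.

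The functions $\hat h(q_z-2mk)$ have disjoint supports, so
$$D(hn)=\sum_m\int\frac{d^2q_\perp dq}{(2\pi)^3}|\hat n_m(q_\perp)|^2|\hat h(q)|^2S(q_\perp,2mk+q).$$
For $m\neq0$, expand $S$ in $q$. The linear term drops out because $|\hat h|^2$ is even, and the remainder is at most $Cq^2$. For $m=0$, the $q_\perp$ integral is at most $Cq^2(1+|\ln|q||)$, because $\hat n_0\in L^2\cap L^\infty$. Therefore
$$\begin{aligned}\mathcal E[\sqrt h\,u]={}&T_c[u]\int h+Q_c(n)\int h^2+\int\Big(\gamma h^{5/2}n^{5/2}+\frac{h'^2n}{8h}\Big)\\&+O\Big(\int q^2(1+|\ln|q||)|\hat h|^2dq\Big).\end{aligned}\tag{11}$$

The first envelope satisfies $h\le1$, $\int h=R$, $\int h^2=R+O(1)$ and $|q\hat h|\le2$. It also satisfies $h\ge e^{-1}\max\{\eta(z),\eta(z-R)\}$, so $h'^2/h\le e[\eta(z)+\eta(z-R)]$. Thus
$$E(R\nu)\le R\,\mathcal F[u]+C(u).$$

With the second envelope and $u=\sqrt N\psi_0$, the right side of (11) is
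$$GN^2R^{-1}\int\eta^2+O(R^{-3/2})$$
at fixed $N$. Hence $E\le0$, with strict inequality if $G<0$.

If $e_*=0$, this proves (7). If $e_*<0$, use the first envelope with a minimizer $u$ for $e_*$, and enlarge $C$ to cover $N<\nu$. ∎

Since $E$ is subadditive and nonpositive, it is nonincreasing.

### B. Existence of ground states

A ground state $u\ge0$ satisfies
$$(H_0+U)u=\mu u,\qquad U=2(\beta P-\alpha)n+\tfrac52\gamma u^3 .$$

**Lemma 3.** A ground state $u\ge0$ is strictly positive, and $u$ and $U$ tend to zero at infinity. If $G<0$, then $\mu<0$.

*Proof.* We have $u\in L^6$, and $P$ is bounded on $L^3$. Dropping the nonnegative potentials gives $(1-\frac12\nabla^2)u\le g$ for some $g\in L^2$, so $u$ is bounded. The equation then gives $u\in H^2$, and hence $n,Pn\in H^2$. Thus $u$ and $U$ are continuous and vanish at infinity. The strong maximum principle gives $u>0$.

If $u$ has $M$ atoms, rescaling its amplitude gives
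$$E(M-\epsilon)\le E(M)-\mu\epsilon+O(\epsilon^2).\tag{12}$$
Since $E$ is nonincreasing, $\mu\le0$. Suppose that $G<0$ and $\mu=0$. We will bound one expectation value of $H_0+U$ from above and from below, and reach a contradiction.

*Two preliminary estimates.* Define $W=(\beta P-\alpha)\psi_0^2$ using the real-space kernel. It is bounded, even and periodic, and $\int_cW\psi_0^2=G$ by (4). For a compactly supported Lipschitz function $h(z)$,
$$|P(h\psi_0^2)-hP\psi_0^2|\le C\|h'\|_\infty\int\frac{\psi_0^2(\mathbf r')\,d\mathbf r'}{|\mathbf r-\mathbf r'|^2}\le C\|h'\|_\infty.\tag{13}$$
On a cell, write a real function as $g=s\psi_0+g_\perp$, with $g_\perp$ orthogonal to $\psi_0$. Because $G<0$,
$$\int_c(2W-G)g^2\le Gs^2+C|s|\,\|g_\perp\|+C\|g_\perp\|^2\le C'\|g_\perp\|^2 .$$
Using the spectral gap and summing over cells, we find a constant $K$ with
$$\int(2W-G)g^2\le K\,T[g].\tag{14}$$

*Upper bound.* Choose $z_0>1$ so that $K|U|+\frac52\gamma u\psi_0^2\le|G|$ for $z\ge z_0-1$. Let $\xi(z)=\int_0^zw^{-2}$, which is comparable to $z$. Let $\chi=\sqrt\xi$ on $[z_0,R]$, and let $\chi$ fall linearly to zero at $z_0-1$ and at $2R$. Both $\chi'$ and $(\chi^2)'$ are bounded uniformly in $R$.

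The equation with $\mu=0$ gives $T[\chi u]=\int(\frac12\chi'^2-U\chi^2)n$. By (13) and (14),
$$\begin{aligned}\int U\chi^2\psi_0^2&=\int\left(2W+\tfrac52\gamma u\psi_0^2\right)\chi^2n+O(1)\\&\le\int\left(G+\tfrac52\gamma u\psi_0^2-KU\right)\chi^2n+O(1)\le O(1)\end{aligned}$$
as $R\to\infty$. Also $T[\chi\psi_0]=\frac12\int w^2\chi'^2dz=\frac18\ln R+O(1)$. Hence
$$A_R:=T[\chi\psi_0]+\int U\chi^2\psi_0^2\le\tfrac18\ln R+O(1).\tag{15}$$

*Lower bound.* Since $u>0$ and $(H_0+U)u=0$,
$$A_R\ge\frac12\int u^2|\nabla(\chi\psi_0/u)|^2 .$$
This is an identity for compactly supported test functions, and it extends as an inequality by a radial cutoff and Fatou's lemma. Put $\ell=\ln(\sqrt\xi\,\psi_0/u)$. The Cauchy–Schwarz inequality in $z$ gives
$$A_R\ge\frac12\int d^2\rho\,\varphi^2\int_{z_0}^R\xi w^2(\partial_z\ell)^2dz\ge\frac12\int d^2\rho\,\varphi^2\,\frac{[\ell(\boldsymbol\rho,R)-\ell(\boldsymbol\rho,z_0)]^2}{\ln[\xi(R)/\xi(z_0)]}.$$
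Because $n$ is integrable, there is a sequence $R_i\to\infty$ with $R_i\,n(\boldsymbol\rho,R_i)\to0$ for almost every $\boldsymbol\rho$. For each such $\boldsymbol\rho$, eventually $\ell(\boldsymbol\rho,R_i)-\ell(\boldsymbol\rho,z_0)\ge\ln R_i$. Fatou's lemma gives $\liminf A_{R_i}/\ln R_i\ge\frac12$, which contradicts (15). ∎

The next step uses a long-range attraction to exclude splitting, a standard device (see, for example, Ref. [18]).

**Lemma 4.** If ground states with $M_1$ and $M_2$ atoms both have $\mu<0$, then $E(M_1+M_2)<E(M_1)+E(M_2)$.

*Proof.* We have $H_0\ge0$, $U\to0$ and $\mu<0$. Agmon's estimate [19] then gives
$$\int e^{\kappa|\mathbf r|}\left[|\nabla u|^2+(1+\rho^2)u^2\right]<\infty$$
for some $\kappa>0$. Cut each state off at radius $\sqrt d$, and place the two a distance $d\in2L\mathbb Z$ apart along $z$. The cutoffs lower the atom numbers and change the energies by $o(d^{-3})$. The mutual dipolar energy is $-\beta M_1M_2/\pi d^3+o(d^{-3})$. Since $E$ is nonincreasing, the claim follows for large $d$. ∎

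*Proof of Theorem 1.* Equation (7) is part of Lemma 2.

*Nonexistence.* If $G\ge0$ and $N<L\nu_0$, every state has positive energy by (9) and (10), whereas $E(N)\le0$. So there is no ground state.

If $e_*=0$, then $G\ge0$ and every term of the sum in (10) is nonnegative. A ground state would be strictly positive, so its distant cells would have $0<\nu<\nu_0$. Its energy would then be positive, which is again impossible.

*Slope of $E$ at large atom number.* Let $e_*<0$. Take $M$ large, and let $\psi$ have $M$ atoms and energy at most $E(M)+1$. Put $g(M')=\mathcal E[\sqrt{M'/M}\,\psi]$. By (3), $|g''|\le C/M$ on $[M/2,2M]$. By (7),
$$e_*(M-\sqrt M)\le g(M-\sqrt M)\le e_*M-g'(M)\sqrt M+C .$$
Hence $g'(M)\le e_*+C/\sqrt M$. Letting $\mathcal E[\psi]\to E(M)$, we find an $N_1$ such that
$$E(M+\epsilon)\le E(M)+\tfrac12e_*\epsilon\qquad(M\ge N_1,\ 0\le\epsilon\le1).\tag{16}$$

*Existence.* Assume either that $G<0$, or that $e_*<0$ and $N>N_1$. Two facts then hold.

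1. $E(M)>E(N)$ for all $M<N$. This follows from Lemma 2 and subadditivity in the first case, and from (16) in the second.
2. A ground state with $M$ atoms has $\mu<0$ whenever $E(N)=E(M)+E(N-M)$. In the first case this is Lemma 3. In the second, (12) and subadditivity give $E(N-\epsilon)\le E(N)-\mu\epsilon+O(\epsilon^2)$, and (16) yields $\mu\le e_*/2$.

We now use concentration-compactness [20]. A minimizing sequence $\psi_i$ is bounded in the form norm by (3). Since $E(N)<0$, the integrals $\int|\psi_i|^4$ stay away from zero. On each cell, $\|\psi\|_4^4\le C\|\psi\|_2\|\psi\|_{H^1}^3$. Summing over cells shows that the largest cell population stays away from zero. After lattice translations, a subsequence therefore has a weak limit $u_1$ with $M_1>0$ atoms.

The atom number and the energy split:
$$\mathcal E[\psi_i]=\mathcal E[u_1]+\mathcal E[\psi_i-u_1]+o(1).\tag{17}$$
For the local nonlinear terms this is the Brezis–Lieb lemma [21]. For $D$, it holds because $\psi_i^2-u_1^2-(\psi_i-u_1)^2\to0$ strongly in $L^2$, while $(\psi_i-u_1)^2\to0$ weakly.

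By (17) and subadditivity, $u_1$ is a ground state, $E(N)=E(M_1)+E(N-M_1)$, and $\psi_i-u_1$ is minimizing for $N-M_1$.

Suppose that $M_1<N$. Fact 1 gives $E(N-M_1)<0$. Repeating the argument yields a second ground state, with $M_2>0$ atoms, such that
$$E(N)=E(M_1)+E(M_2)+E(N-M_1-M_2).$$
Subadditivity now forces $E(M_1+M_2)=E(M_1)+E(M_2)$, and also $E(N)=E(M_j)+E(N-M_j)$ for $j=1,2$. By fact 2, both chemical potentials are negative. This contradicts Lemma 4, so $M_1=N$.

*Length.* For a ground state, (7) and (10) give $L\sum_j(\mathcal F[u_j]-e_*\nu_j)\le C$, and every term is nonnegative. The cells with $\mathcal F[u_j]>e_*\nu_j/2$ therefore hold at most $2C/|e_*|$ atoms. In all other cells, (8) bounds $\nu_j$ above and away from zero. ∎

## IV. Critical conditions in an optical lattice

For fixed $u$, the energy $\mathcal F[u]$ is continuous and increasing in $a_s$. There is therefore an $a_2$, with $\max(a_1,0)\le a_2\le a_{dd}$, such that $e_*<0$ exactly when $a_s<a_2$. The three regimes are
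$$\text{I: }a_s<a_1,\qquad\text{II: }a_1\le a_s<a_2,\qquad\text{III: }a_s\ge a_2 .$$

**Theorem 2.** Fix $k$ and $a_{dd}$.

(a) For every $V_0>0$, $a_2<a_{dd}$.

(b) For all sufficiently small $V_0$, $a_2=a_1$ exactly. Ground states then exist for every $N$ if $a_s<a_1$, and for no $N$ otherwise. The threshold (6) has the expansion
$$a_1=a_{dd}\Big[1-\frac{3f(2k^2)}{8k^4}V_0^2+O(V_0^4)\Big].$$

(c) For all sufficiently large $V_0$, $a_2=0$. There is then no ground state for any $a_s>0$ and any $N$.

The regimes can also be identified from elementary inequalities. Put
$$p=\frac{V_0}{4k^2},\qquad p_\pm=p\pm\frac{p^2}{\sqrt2},\qquad\delta=\frac\alpha\beta=\frac{a_{dd}-a_s}{3a_{dd}} .$$

**Theorem 3.** Let $0<a_s<a_{dd}$.

(i) If $3(1-\delta)p_+^2<\delta$, then $G<0$.

(ii) If $p_->0$ and $2p_-^2\left[\dfrac{2k^2}{1+2k^2}-\delta\right]>\delta$, then $G>0$.

(iii) If $k^2p^2<\frac{25}{32}e_0$, then $e_*<0$.

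(iv) If some $y>0$ with $\delta k^2p^2\le y\le k^2/3$ satisfies
$$k^2\left(\sqrt{1+2p^2}-1\right)\ge\max(y,e_0)+\frac{\delta k^2(1+k^2)p^2}{2y},\tag{18}$$
then $e_*=0$.

### A. A lower bound at all densities

A dense cloud can screen the lattice, so excluding droplets requires a bound that holds at every density. We obtain it from a trial potential whose amplitude follows the local density and then saturates.

For a cell state $u\geq0$, define the following functions of $\boldsymbol\rho$:
$$t=\langle u^2\rangle,\qquad\tau=\left\langle\tfrac12(\partial_zu)^2+(V-\lambda)u^2\right\rangle\ge0 .$$

**Lemma 5.** Let $Y(z)$ be bounded with $\langle Y\rangle=0$, and let $Z=\int_0^zY$. Choose $t_1>0$ with $\beta t_1\ge2\langle Z^2\rangle$. Put
$$\sigma=\min(t/t_1,1),\qquad B=\frac{\langle Y^2\rangle+4\langle Z^2\rangle}{4\beta t_1}.$$
Then $\mathcal F[u]\ge\int J\,d^2\rho$, where
$$J=\tau+\sigma\langle Yn\rangle-B\sigma t+\langle-\alpha n^2+\gamma n^{5/2}\rangle .\tag{19}$$

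*Proof.* Let $s=\sqrt t$. Since $|\nabla s|^2\le\langle|\nabla_\perp u|^2\rangle$, the transverse part of $T_c$ is at least
$$\int\left[\tfrac12|\nabla s|^2+(\tfrac12\rho^2-1)s^2\right]d^2\rho=\tfrac12\int|\nabla s+\boldsymbol\rho s|^2d^2\rho .$$
The choice $\Phi=\sigma Z/2\beta$ gives
$$\beta D_c\ge\int\Big[\sigma\langle Yn\rangle-\frac{\sigma^2\langle Y^2\rangle+|\nabla\sigma|^2\langle Z^2\rangle}{4\beta}\Big]d^2\rho .$$
Where $t<t_1$,
$$|\nabla\sigma|^2+4\sigma\boldsymbol\rho\cdot\nabla\sigma\le|\nabla\sigma+2\boldsymbol\rho\sigma|^2\le\frac4{t_1}|\nabla s+\boldsymbol\rho s|^2 .$$
Elsewhere the left side vanishes almost everywhere. Integrating by parts gives
$$\int|\nabla\sigma|^2\le4\int\sigma^2+\frac4{t_1}\int|\nabla s+\boldsymbol\rho s|^2 .$$
The transverse energy absorbs the last term because $\beta t_1\ge2\langle Z^2\rangle$. Finally, use $\sigma^2\le\sigma t/t_1$. ∎

### B. Proof of Theorem 2

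For $V_0$ in a bounded range and $G\ge0$, Lemma 1 shows that a nonzero state with $\mathcal F\le0$ must satisfy $\nu_0\le\nu\le C\alpha^2$, with uniform constants. There is thus an $\alpha_0>0$ such that
$$G\ge0\ \text{ and }\ \alpha<\alpha_0\quad\Longrightarrow\quad e_*=0.\tag{20}$$

(a) If $V_0>0$, then $w$ is not constant, so $a_1<a_{dd}$. Apply (20) with $a_s$ slightly below $a_{dd}$.

(b) Perturbation theory gives $w=1+p\cos2kz+O(p^2)$. The quantity $a_1$ is analytic in $V_0$. It is also even, because reversing the sign of $V_0$ only shifts the lattice and adds a constant. This gives the expansion. For small $V_0>0$, the value $a_s=a_1$ then has $G=0$ and $\alpha<\alpha_0$. By (20), $a_2\le a_1$.

(c) It suffices to treat $a_s<a_{dd}$. Put $\Lambda=V_0^{1/4}$. The Neumann eigenvalues of $-\frac12\partial_z^2+V$ on $(0,L)$ are asymptotic to $(2j+\frac12)k\sqrt{2V_0}$, for $j=0,1,\dots$ [22]. Hence $\lambda\le C\Lambda^2$, and the gap is at least $\Lambda^2/C$.

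We use the elementary bound $\max g^2\le\langle g^2\rangle+2L\sqrt{\langle g^2\rangle\langle g'^2\rangle}$. It gives $\max w^2\le C\Lambda$. Since $\langle Vw^2\rangle\le\lambda$, half of the weight of $w^2$ lies in $z\le C/\Lambda$, so $I\ge\Lambda/C$.

At fixed $\boldsymbol\rho$, write $u=\sqrt t\,w+\zeta$. Since $u\ge0$, we have $\langle\zeta^2\rangle\le2t$. The gap gives, in turn,
$$\langle\zeta^2\rangle\le C\tau/\Lambda^2,\qquad\langle\zeta'^2\rangle\le2\tau+2\lambda\langle\zeta^2\rangle\le C\tau,\qquad\max\zeta^2\le C\tau/\Lambda .$$
By Young's inequality,
$$\langle w^2n\rangle\ge\tfrac78It-C\tau/\Lambda,\qquad\langle n^2\rangle\le\tfrac32It^2+Ct\tau/\Lambda.\tag{21}$$

Let $\bar e<\infty$ be the supremum of $e_0$ over $a_s>0$. In Lemma 5, choose
$$t_1=2\bar e/\beta I,\qquad Y=2\beta t_1(w^2-1).$$
Then $|Z|\le2\beta t_1L$ and $B\le\beta t_1(I+4L^2)$. As $V_0\to\infty$ we have $t_1\to0$, so the hypothesis of the lemma holds. For large $V_0$,
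$$\tau+\sigma\langle Yn\rangle-B\sigma t\ge\tfrac12\tau+\beta\sigma t_1t\left(\tfrac34I-2-4L^2\right)\ge\tfrac12\tau+\tfrac12\beta I\sigma t_1t .$$
For $t\le t_1$, the right side is $\frac12\tau+\frac12\beta It^2$. This is at least $\alpha\langle n^2\rangle$ by (21), since $\alpha<\beta/3$. For $t>t_1$, the right side is at least $\bar et$, which compensates the local terms by (3). Thus $J\ge0$ everywhere, and $e_*=0$. ∎

### C. Proof of Theorem 3

Let $u(z)=\sum_ju_je^{2ijkz}$ be real and even, and put $n=u^2$. With $t=\sum u_j^2$ and $X=\sum j^2u_j^2=\langle u'^2\rangle/4k^2$, we claim that
$$\langle n\cos2kz\rangle^2\le2tX,\qquad\langle n^2\rangle\le t^2+6tX.\tag{22}$$
The first inequality is the Cauchy–Schwarz inequality applied to $n_1=2\sum_{j\ge1}u_{j-1}u_j$. For the second, let $m\ne0$. Then
$$n_m^2\le\Big(\sum_j\frac1{j^2+(m-j)^2}\Big)\sum_j\left[j^2+(m-j)^2\right]u_j^2u_{m-j}^2 .$$
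The first factor equals $(\pi/m)\tanh(\pi m/2)$ for odd $m$, and $(\pi/m)\coth(\pi m/2)$ for even $m$. It is always less than 3. Summing over $m$ proves the claim.

Let $\Delta=V_0/2-\lambda$, the energy that an atom gains by adapting to the lattice. The trial space spanned by $1$ and $\cos2kz$ gives
$$\Delta/k^2\ge\sqrt{1+2p^2}-1\ge p^2-p^4/2.\tag{23}$$
For $u=w$ we have $\Delta/k^2=2pc_1-2X$, and $|c_1|\le\sqrt{2X}$ by (22). Both $x=c_1$ and $x=\sqrt{2X}$ therefore satisfy $(x-p)^2\le p^2-\Delta/k^2$. With (22) and (23), this gives
$$\Delta\le k^2p^2,\qquad c_1\ge p_-,\qquad I-1\le3p_+^2 .$$

(i) Equation (5) and $f\le1$ give $2\pi G/\beta\le-\delta+(1-\delta)(I-1)<0$.

(ii) The hypothesis implies $f(2k^2)>\delta$, so all terms of (5) with $m\neq0$ are nonnegative. Keeping $m=0,\pm1$ gives $G>0$.

(iii) The state $u=\sqrt\nu\,\varphi$ does not depend on $z$, so $D_c=0$ and
$$\mathcal F/\nu=\Delta-\tfrac12\alpha(\nu/\pi)+\tfrac25\gamma(\nu/\pi)^{3/2}.$$
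The minimum over $\nu$ is $\Delta-\frac{25}{32}e_0<0$.

(iv) In Lemma 5, take $Y=V_0/2-V=2k^2p\cos2kz$ and $t_1=y/\alpha$. The hypothesis of the lemma becomes $y\ge\delta k^2p^2$, and $B$ is the last term of (18). Since $\tau\ge0$ and $\sigma\le1$,
$$\tau+\sigma\langle Yn\rangle\ge\sigma(\tau+\langle Yn\rangle)=\sigma(2k^2X+\Delta t).$$
For $t\le t_1$, (22) gives $\alpha\langle n^2\rangle\le\sigma y(t+6X)$, so
$$J\ge\sigma\left[(2k^2-6y)X+(\Delta-y-B)t\right].$$
For $t>t_1$, (3) gives $J\ge(\Delta-e_0-B)t$. Both bounds are nonnegative by (18), (23) and $y\le k^2/3$. ∎

### D. Dysprosium droplets

The lattice calculations in Figs. 10 and 12–14 of Ref. [11] use $^{164}$Dy with $a_{dd}=131a_B$, $a_s=120a_B$ and $\omega=2\pi\times44$ Hz. Then $l=1.184\ \mu$m, the dimensionless scattering length is $a_s=5.364\times10^{-3}$, and $\delta=11/393\approx0.0280$. The integral for $Q_5$ is elementary and equals $2.909$. Hence
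$$e_0=\frac{25\pi^2}{6144}\,\frac{(11/120)^3}{a_s^2Q_5^2}\approx0.127 .$$
We use only $0.126<e_0<0.128$. Substitution in Theorem 3 decides all four lattices.

| $(V_0,k)$ | Figure of Ref. [11] | Test | Self-bound ground states |
|---|---|---|---|
| $(1,2)$ | 13 | (i): $0.0124<\delta$ | for every $N$ |
| $(1,1)$ | 10 | (ii): $0.054>\delta$; (iii): $0.0625<0.098$ | for large $N$, not for small $N$ |
| $(5,1)$ | 12 | (iv), $y=0.128$: $1.03>0.47$ | for no $N$ |
| $(1,\frac12)$ | 14 | (iv), $y=\frac1{12}$: $0.1830>0.1805$ | for no $N$ |

At $k=1$, the same tests give

- regime I for $V_0\le0.36$;
- regime II for $0.68\le V_0\le1.25$;
- regime III for $1.75\le V_0\le8$.

For the last range, take $y=0.128$. The left side of (18) minus the right side is concave in $p^2$, so it suffices to check the endpoints.

A ground state always exists between two hard walls, so its presence in a box does not show self-binding. As the walls recede, the box ground states form a minimizing sequence for $E(N)$. By (17), any nonzero weak limit of their lattice translates is a ground state of the infinite tube. In regime III there is none, so the largest cell population tends to zero. For the last two rows of the table, the ground state in a box is therefore held together by the walls.

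## V. Conclusion and remarks

Self-binding of a dipolar condensate in a tube with an axial lattice is governed by two numbers. The explicit coupling $G$ decides whether small clouds bind. The half-period energy $e_*$ decides whether any cloud binds, and gives the energy of a large droplet up to a bounded error.

The picture of Ref. [11], in which the droplet survives the lattice, holds for all $N$ exactly when $a_s<a_1$. Otherwise the lattice either introduces a minimum atom number or removes the self-bound ground states. Adding atoms cannot restore them in regime III. In the other regimes it lengthens the droplet at bounded line density.

Some questions remain open. In regime II we have not decided existence in the bounded range of $N$ between the small and large atom numbers. At intermediate depths, $a_2$ is characterized exactly by the cell problem, but we have only bounds for its value. Our nonexistence statements concern ground states, and do not exclude metastable droplets or gap solitons. Finally, all results refer to the functional (1), whose local fluctuation term acquires corrections in a lattice [23].

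## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] M. Schmitt, M. Wenzel, F. Böttcher, I. Ferrier-Barbut, T. Pfau, Nature **539**, 259 (2016).

[3] L. Chomaz et al., Phys. Rev. X **6**, 041039 (2016).

[4] A. R. P. Lima, A. Pelster, Phys. Rev. A **84**, 041604 (2011).

[5] F. Wächtler, L. Santos, Phys. Rev. A **93**, 061603 (2016).

[6] D. Baillie, R. M. Wilson, R. N. Bisset, P. B. Blakie, Phys. Rev. A **94**, 021602 (2016).

[7] Y. Luo, A. Stylianou, arXiv:1902.05591.

[8] A. Triay, arXiv:1904.10672.

[9] M. Edmonds, T. Bland, N. Parker, J. Phys. Commun. **4**, 125008 (2020).

[10] M. Schubert, T. Bland, M. J. Mark, F. Ferlaino, S. M. Reimann, arXiv:2601.22955.

[11] Y.-J. Gao, L.-T. You, G.-P. Zheng, arXiv:2503.06595.

[12] Sk Siddik, G. A. Sekh, arXiv:2604.02163.

[13] S. Müller et al., Phys. Rev. A **84**, 053601 (2011).

[14] G. Natale et al., Commun. Phys. **5**, 227 (2022).

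[15] W. F. Brown, *Magnetostatic Principles in Ferromagnetism* (North-Holland, 1962).

[16] M. Krämer, L. Pitaevskii, S. Stringari, Phys. Rev. Lett. **88**, 180404 (2002).

[17] A. Giuliani, J. L. Lebowitz, E. H. Lieb, Commun. Math. Phys. **286**, 163 (2009).

[18] S. Alama, L. Bronsard, R. Choksi, I. Topaloglu, arXiv:1707.06674.

[19] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[20] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[21] H. Brezis, E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[22] NIST Digital Library of Mathematical Functions, Eq. 28.8.1.

[23] J. Kumlin, K. Jachymski, H. P. Büchler, arXiv:1901.02829.
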